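# An Infinite Family of Large Initial Universes in a Single Scalar Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Unruh found numerically that the no-boundary condition allows a universe to begin at its largest size and then contract. We prove that one fixed potential, a constant plus a hyperbolic cosine, has at least $2^n$ such solutions with $n$ Euclidean bounces, for every $n$. Each has a smooth real metric on the four-ball. The curvature is bounded independently of $n$ and can be made as small as desired. With the Hartle–Hawking sign the weights grow without bound, and each contribution is a Gaussian peak in the homogeneous mode and in every scalar and tensor mode. The tensor fluctuations start close to their ground state and diverge at the crunch. We also prove existence for the original quartic potential at small coupling, and give an infinite family in which the imaginary part of the field stays arbitrarily small.

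## I. Large Initial Universes

The wave function of Hartle and Hawking [1] is usually taken to describe a universe that starts small and smooth, and becomes irregular as it expands [2]. Green and Unruh [3] noticed another possibility. If the scalar field is imaginary in the Euclidean region, that region can end at a minimum of the radius, which is a maximum for the Lorentzian universe. They exhibited solutions with one and three bounces, for two choices of $V=V_0+\alpha\phi^4$. They estimated the action of $n$ bounces to be of order $n/V_0$, and considered the fluctuations of a spectator field. Contracting no-boundary histories of a different kind were later found in ekpyrotic potentials [4].

Chains of spheres with increasingly negative action have a long history [5]. In pure gravity they are singular or complex. An axion flux makes them smooth and real, by joining the spheres with Giddings–Strominger throats [6,7]. Blommaert et al. [8] have studied the divergence that these "necklaces" cause in the trace of the density matrix. A conserved flux, however, prevents a chain from closing at a regular pole. For the wave function itself, Cotler et al. [9] have found weakly curved saddles of unbounded weight. In four dimensions these have complex metrics and hyperbolic or strongly squashed boundaries, and many of their families fail the Kontsevich–Segal–Witten (KSW) criterion [10].

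We ask whether a single potential can give large initial universes of unbounded weight, with the topology of a ball, a round boundary, a real metric, small curvature and normalizable fluctuations. We shall show that it can.

Set $8\pi G=1$ and let $V$ be even and analytic along the real and imaginary axes. For the Euclidean metric $d\tau^2+a^2d\Omega_3^2$ the field equations are

$$a_\tau^2=1+\tfrac13a^2\left(\tfrac12\phi_\tau^2-V\right),\qquad a_{\tau\tau}=-\tfrac13a(\phi_\tau^2+V),\qquad (a^3\phi_\tau)_\tau=a^3V_\phi .$$

We use a polar form of the variables of [11]:

$$\phi=i\sqrt{3/2}\,\theta,\qquad V=V_0f(\theta),\qquad R=\tfrac13V_0a^2,\qquad d\sigma=\tfrac23V_0\,a\,d\tau .$$

Dots denote $d/d\sigma$. Put $y=\dot R=a_\tau$, $w=-R\dot\theta$ and $L=Rw$. The equations become

$$y^2+w^2+Rf=1,\qquad \dot y=\frac{w^2}{R}-\frac f2,\qquad \dot L=\frac12Rf' , \tag{1}$$

and they imply

$$\frac{d^2R^2}{d\sigma^2}=2-3Rf,\qquad \frac{dL^2}{d\sigma}=-R^3\dot f . \tag{2}$$

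We always have $f>0$, so that $|y|,|w|\le1$ and $R\ge|L|$. The solutions with a regular pole form a smooth family labelled by $\theta_0=\theta(0)$. Near the pole $R\simeq\sigma$ and $L\simeq f'(\theta_0)\sigma^2/4$.

We call a nondegenerate maximum of $R$ an *apex* and a nondegenerate minimum a *throat*. A maximal interval on which $R$ is monotonic is a *leg*. A *collapsing saddle* is a regular solution that ends at a throat with $\theta=0$. Continuing it by $\tau=\tau_{\rm end}+it$ gives the real data

$$a_t=0,\qquad \phi=0,\qquad \phi_t=\sqrt6\,w/a,\qquad a_{tt}<0 .$$

Consider first potentials of the shape used in [3], with $f(0)=1$ and $f'>0$ for $\theta>0$. Fix $1<f_*<3/2$ and take $\theta_0>0$ with $f(\theta_0)\le f_*$. In this section $c$ and $C$ are positive constants depending only on $f_*$. While $\theta>0$, $L$ increases and $\dot\theta\le-L$. The solution therefore stays regular and reaches $\theta=0$ transversally in finite time. We follow it up to that point.

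Let $A=1/f(\theta_0)>2/3$. We claim that

$$L^2\le A^2(1-Af). \tag{3}$$

Equality holds at the pole. While $R\le A$, the left side minus the right has derivative $(A^3-R^3)\dot f\le0$. While $R\ge A$, (3) follows from $L^2\le R^2(1-Rf)$, since this expression decreases with $R$ for $Rf\ge2/3$.

Write $x=Rf$ and $F(x)=x^2(1-x)$. Then (1) and (3) give $x^2y^2\ge F(x)-F(Af)$, where $Af\ge1/f_*>2/3$. Since $F$ has a strict maximum at $2/3$,

$$|y|+|2-3x|\ge c. \tag{4}$$

By (2), every turning point is therefore nondegenerate. Throats have $R<2/3$ and apexes have $R\ge A$.

Each leg has bounded duration. Indeed, $d(Ry)/d\sigma=1-3x/2$, and the total variation of $x$ on a leg is at most 2. Integration by parts then gives $\int(2-3x)^2d\sigma\le C$. Also $\int|y|\,d\sigma\le1$, so (4) bounds the duration.

To bound the change in $\theta$, let $b=\sqrt{w^2+x}$. Equations (1) give

$$0\le-\dot\theta-\frac{d}{d\sigma}\arcsin y=\frac{wb-w^2+x/2}{Rb}\le\sqrt{f/R}. \tag{5}$$

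Where $R\le2/9$, (2) gives $R\ge s/\sqrt2$, with $s$ the $\sigma$-distance from the lower end of the leg. Hence $\int R^{-1/2}d\sigma\le C$, and $\theta$ falls by at most $C$ on any leg. On the other hand, a leg ending at a throat passes through $x=2/3$, where $y\le-c$. By (5), $\theta$ falls by at least $c$ on such a leg.

Thus no throat precedes $\theta=0$ when $\theta_0$ is small, and at least $n$ do when $\theta_0=C_*n$, for a suitable $C_*$. Turning points are nondegenerate and the zero of $\theta$ is simple. As $\theta_0$ varies, the count can therefore change only when a throat crosses $\theta=0$. This proves the following.

**Result 1.** *There is a constant $C_*$, depending only on $f_*$, such that a collapsing saddle with exactly $n$ throats and $w>0$ exists whenever $f(C_*n)\le f_*$.*

For $V_0+\alpha\phi^4$ this gives every $n$ up to a constant times $(V_0/\alpha)^{1/4}$. For $V_0+\alpha\phi^4/(1+\phi^4)$ with $0<\alpha<V_0/2$ it gives every $n$.

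This infinite family has a defect. By (2), $L^2\le f(\theta_0)-f(\theta)$, so on a plateau the first throat shrinks to zero as $n\to\infty$. To keep the curvature bounded we need a different potential.

## II. A Potential with an Imaginary Period

Take

$$V=V_0\left[1+\frac m{k^2}\cosh\left(\sqrt{2/3}\,k\phi\right)\right],\qquad f=1+\frac m{k^2}\cos\psi,\qquad\psi=k\theta , \tag{6}$$

with $m>0$ and $k>1$ fixed. We assume that

$$\eta=m+\frac1{m\ln k}$$

is below a sufficiently small absolute constant. Define $\lambda=m/k$ and $K=m\ln(1/\lambda)$. Then $\sqrt\lambda\le m$ and $K\ge1/\eta$, and

$$f=1+O(\lambda),\qquad f'=-\lambda\sin\psi,\qquad f''=-m\cos\psi .$$

From now on constants are absolute unless we say otherwise.

Call an interval with $R\ge\sqrt\lambda$ a *bead*, and suppose the solution enters one with $|L|\le\lambda$. As long as $|L|\le3\lambda$, we have $\dot y=-\frac12+O(\sqrt\lambda)$. So the bead has one apex, whose data carry the subscript $a$, and

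$$R=1-\tfrac14(\sigma-\sigma_a)^2+O(\sqrt\lambda).$$

The bead lasts $4+O(\sqrt\lambda)$, and $\int R\,d\sigma=\frac43+O(\sqrt\lambda)$ on each half. Since $|\dot L|\le\lambda R/2$, the bound $|L|\le3\lambda$ persists.

As $|y|\ge c$ on the part of the bead with $R\le1/2$, integrating $\dot\psi=-kL/R^2$ gives

$$R\,|\psi-\psi_a|\le Cm. \tag{7}$$

It follows that

$$L=L_a-\frac\lambda2\sin\psi_a\int_{\sigma_a}^\sigma R\,d\sigma+O(m\lambda). \tag{8}$$

Define $\ell=L_a/\lambda-\frac23\sin\psi_a$. Up to $O(m)$, the value of $L/\lambda$ is $\ell+\frac43\sin\psi_a$ on entry and $\ell$ on exit. We consider apexes in the region

$$\mathcal B:\qquad -1\le\psi_a\le\tfrac14\pmod{2\pi},\qquad 0.7\le\ell\le0.9 .$$

After such an apex, (8) keeps $L$ positive and the solution enters the neck $R\le\sqrt\lambda$. There (2) shows that $R^2$ is uniformly convex. The neck lasts $O(\sqrt\lambda)$, during which $L$ changes by $O(\lambda^2)$, and $R\ge L$ excludes a singularity. There is a single throat, with

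$$R_{\rm th}=L_{\rm th}(1+O(\lambda)),\qquad L_{\rm th}=\lambda(\ell+O(m)).$$

The solution then reaches another apex. Because $0.7>2/3$, (8) gives $L\ge c\lambda$ all the way.

We next need the change in $\theta$ on either leg adjoining the throat. Let $s=|\sigma-\sigma_{\rm th}|$. By (2), $R^2$ is comparable to $R_{\rm th}^2+s^2$ and differs from it by $O(s^2(R_{\rm th}+s))$. Hence $1/R=(R_{\rm th}^2+s^2)^{-1/2}+O(1)$, and

$$s\le CR,\qquad\int_{\rm leg}\frac{d\sigma}R=\ln\frac1\lambda+O(1). \tag{9}$$

Let $\chi\in(0,\pi)$ be the argument of $y+iw$. Equations (1) give

$$-\dot\theta=-\dot\chi+\frac{yf'+wf}{2(1-Rf)} .$$

On the part of the leg with $R\le1/2$, $\chi$ decreases by $\pi/2+O(\lambda)$. The last term there is $L_{\rm th}/2R+O(\lambda)$, because $|L-L_{\rm th}|\le\lambda s$. On the rest of the leg $\dot\theta=O(\lambda)$. So $\theta$ falls by $\frac\pi2+\frac12L_{\rm th}\ln(1/\lambda)+O(\lambda)$.

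Marking the next apex by a tilde, we obtain a continuous map on $\mathcal B$:

$$\begin{aligned}\psi_{\rm th}&=\psi_a-\tfrac12k\pi-\tfrac12K(\ell+O(m)),\\ \tilde\psi_a&=\psi_a-k\pi-K(\ell+O(m)),\\ \tilde\ell&=\ell-\tfrac43\sin\tilde\psi_a+O(m).\end{aligned} \tag{10}$$

Apart from the errors, this is Chirikov's standard map at large coupling [12]. We apply the usual nested interval argument for a horseshoe.

Call a closed interval of $\theta_0$ an *$n$-interval* if the first $n$ apexes lie in $\mathcal B$ throughout it, and $\ell$ at the $n$th apex takes both values $0.7$ and $0.9$.

On the leg leaving the pole, $|L|\le C\lambda R^2$. The first apex thus has $\psi_a=k\theta_0+O(m)$ and $\ell=-\frac43\sin k\theta_0+O(m)$. The range $-\pi/4\le k\theta_0\le-\pi/6$ therefore contains a 1-interval, and in this range $L>0$ on the first leg.

On an $n$-interval, $\psi_a$ at the $n$th apex varies by at most $5/4$. By (10), the following $\psi_{\rm th}$ and $\tilde\psi_a$ each vary by at least $K/20$, which is many periods. There are then two disjoint subintervals on each of which $\tilde\psi_a$ ranges over exactly $[-\frac14,\frac14]$ modulo $2\pi$. Since $\frac43\sin\frac14>0.32$, on each of them $\tilde\ell$ takes a value above $0.9$ and a value below $0.7$. Each contains an $(n+1)$-interval. By induction there are $2^{n-1}$ disjoint $n$-intervals.

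Every $n$-interval contains at least two points at which the $n$th throat has $\psi_{\rm th}\in2\pi\mathbb Z$. Shifting $\theta$ by a multiple of the period of $f$ puts that throat at $\theta=0$. This gives $2^n$ collapsing saddles, which are distinct because their values of $\theta_0$ differ modulo the period.

The sectional curvatures are $\frac13V_0(f+w^2/R)$ and $\frac13V_0(f-2w^2/R)$. They are $O(V_0/\lambda)$, since $w\le C\lambda R$ before the first apex and $R\ge\lambda/2$ after it.

We must still check that the Lorentzian universe does not bounce when the field meets the steep potential. Let $\kappa=\sqrt{2/3}\,k$, let $E=\frac12\phi_t^2+V=3(1+a_t^2)/a^2$, and define

$$Y=a_t+\frac4{9\kappa}\,a\phi_t\tanh\frac{\kappa\phi}2,\qquad\text{so that}\qquad|Y-a_t|\le\frac4{3k}\sqrt{1+a_t^2}. \tag{11}$$

We have $a_{tt}=\frac13a(V-\phi_t^2)$ and $V_\phi\tanh(\kappa\phi/2)=\kappa(V-V(0))$. While $a$ is at most its initial value, $E\ge V_0/\lambda$. These facts give

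$$Y_t\le\frac a9\left(4V(0)-E+\frac{8E}k\right)\le-\frac{aE}{10}. \tag{12}$$

Until $\phi_t$ first vanishes, $a_t\le Y<0$. If it does vanish, then $V=E$ forces $\kappa\phi\ge2\ln k$. Integrating (12) with $aE/\phi_t\ge\sqrt{3/2}$ shows that by then $-Y\ge0.3(\ln k)/k>4/(3k)$. By (11), $a_t$ can never return to zero.

If the evolution lasted forever, (11) and (12) would give $a_t\to-\infty$, which is impossible for positive $a$. Since $Ea^6$ does not increase during contraction, the evolution can end only with $a\to0$. Finally, (11) and (12) give $d\ln|Y|/d\ln(1/a)\ge1/4$. Near the crunch, with constants depending on the solution,

$$c_1a^{-1/4}\le|a_t|\le c_2a^{-2}. \tag{13}$$

**Result 2.** *For every $V_0>0$ and $n\ge1$, the potential (6) has at least $2^n$ collapsing saddles with exactly $n$ throats and $w>0$. Their Euclidean curvature is at most $CV_0/\lambda$. Each Lorentzian universe starts with $2\lambda/V_0\le a^2\le3\lambda/V_0$ and contracts monotonically to $a=0$ in finite time.*

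Choosing $V_0\ll\lambda$ makes all of these universes large, and all of the saddles weakly curved.

In these solutions $\theta_0\simeq(n-\frac12)\pi$. Maldacena, Maloney and McPeak [13] have argued that effective field theory fails beyond an imaginary distance which, in our units, is $|\theta|=\pi/2$. A long excursion is not essential to the construction, however. Add to $f$ the term $W=(\psi/\pi)^{4p}$, with $p$ a large integer. This adds $V_0(\kappa\phi/\pi)^{4p}$ to $V$.

As $p\to\infty$ at fixed $m$ and $k$, the new term becomes a pair of reflecting walls at $\psi=\pm\pi$. Outside the layers $|\psi|\ge\pi-\epsilon$ its force tends to zero uniformly. Suppose a solution enters a layer with $R$ and $|L|$ bounded below. By (1), $W$, $\dot R$ and $\dot y$ are bounded, and $W+L^2/R^3$ is nearly constant over short times. At each moment, then, either $|L|$ is at least half its entry value, or $W$ is bounded below and the restoring force is of order $p$. The solution leaves after a time $O(\epsilon+1/p)$, with $(R,y,L)$ changed to $(R,y,-L)$ to the same accuracy. Here the constants depend on $m$ and $k$.

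Since $\cos\psi$ is even about $\pm\pi$, unfolding the reflections recovers the periodic problem. One step from $\mathcal B$ has $L\ge c\lambda$ and a bounded number of reflections, so the convergence is uniform on $\mathcal B$. The interval argument used only the one-step estimates (10), and continuity at apexes and at the final throat, all of which it places away from the walls. It therefore applies to all $n$ with one finite value of $p$. No shift of $\theta$ is needed, because $2\pi\mathbb Z$ folds to $\psi=0$.

**Result 3.** *For one sufficiently large $p$, the modified potential has collapsing saddles with $n$ beads for every $n$. They have curvature at most $CV_0/\lambda$, and $|\mathrm{Im}\,\phi|<5/k$ throughout the Euclidean region.*

## III. Size of the Euclidean Action

Including the boundary term, the action is

$$I=2\pi^2\int\left[-3aa_\tau^2-3a+a^3\left(\tfrac12\phi_\tau^2+V\right)\right]d\tau .$$

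The constraint reduces the integrand to $2a^3V-6a$, and the field equations give $(a^2a_\tau)_\tau=2a-a^3V$. Hence

$$I=-4\pi^2\left(\int a\,d\tau+a^2a_\tau\right)=-\frac{6\pi^2}{V_0}(\sigma+2Ry), \tag{14}$$

evaluated at the boundary. At a throat this makes exact the estimate $I\propto\int a\,d\tau$ of [3]. The usual hemisphere has $-I=12\pi^2/V(0)$.

For the saddles of Result 1, $\dot y>-3/4$, so the first leg lasts longer than $4/3$. Each of the other $2n-1$ legs contains a passage between a throat and $R=2/3$. On it $X=\frac49-R^2$ obeys $\ddot X\ge-\frac92X$, with $\dot X=0$ at the throat. Comparison with a cosine shows that the passage lasts at least $\pi\sqrt2/6>2/3$. Thus

$$-I>\frac{4\pi^2}{V_0}(2n+1),$$

and even the first of these saddles outweighs the hemisphere.

For the saddles of Results 2 and 3, adding the durations of the beads and necks gives

$$-I=\frac{24\pi^2n}{V_0}\left(1+O(\sqrt\lambda)\right), \tag{15}$$

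uniformly in $n$. The Hartle–Hawking weights $e^{-I}$ are therefore unbounded in one fixed theory. With the opposite sign, associated with Linde and Vilenkin [14], they decrease exponentially with $n$.

The weights are also unbounded at fixed boundary data. Choose any $R_b\in[\frac14,\frac34]$. By (7), the value of $\psi$ as $R$ rises through $R_b$ after the $n$th throat is $\tilde\psi_a+O(m)$. On an $n$-interval it passes through $2\pi\mathbb Z$. So the single boundary $a^2=3R_b/V_0$, $\phi=0$ has infinitely many real, weakly curved fillings by a ball, with $I\to-\infty$.

In the same way one can end at an apex with $\theta=0$, which gives an initially expanding universe. These have unbounded weights too. One therefore cannot infer from (15) that collapse is overwhelmingly probable. If all regular saddles are admitted, no saddle dominates.

## IV. Fluctuations

We now perturb the metric together with the field that supports it. Consider any collapsing saddle with $f>0$, $f'(\theta_0)>0$ and $w>0$, which includes those of Results 1 and 2. The physical inhomogeneous modes are scalar and tensor harmonics with $l\ge2$. Let $d\zeta=d\tau/a$.

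A tensor amplitude obeys $h_{\zeta\zeta}+2yh_\zeta=\omega^2h$, with $\omega^2=l(l+2)$. In canonical normalization its action is $\frac12a^2rh^2$, where $r=h_\zeta/h$ satisfies

$$r_\zeta=l(l+2)-2yr-r^2 .$$

Regularity gives $r\to l$ at the pole. Since $|y|\le1$, the right side is positive for $0<r<l$ and negative for $r>l+2$. Hence $l\le r\le l+2$ everywhere. The state is a normalizable Gaussian. Relative to the instantaneous ground state at maximum size, its mean number of quanta is

$$\frac{(r-\omega)^2}{4r\omega}<\frac1{4l^2}, \tag{16}$$

however many bounces came before.

For scalar modes write the Lorentzian metric as $-(1+2\Phi)dt^2+a^2(1-2\Phi)d\Omega_3^2$, and let $\nu=l(l+2)-3\ge5$. The linearized constraints are [15]

$$(a\Phi)_t=\tfrac12a\phi_t\,\delta\phi,\qquad-\frac{\nu\Phi}{a^2}=\frac{\phi_t^2}2\left[\left(\frac{\delta\phi}{\phi_t}\right)_t-\Phi\right]. \tag{17}$$

Eliminate $\delta\phi$ and continue to the Euclidean region, where $a^2\phi_t^2=6w^2$. For $u=a\Phi$ we find

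$$\left(\frac{u_\zeta}{w^2}\right)_\zeta=\left(\frac\nu{w^2}-3\right)u .$$

Near the pole $w\propto e^{2\zeta}$, and the regular solution is $u\propto e^{(l+3)\zeta}$. The quantity $Z=u_\zeta/(w^2u)$ starts at $+\infty$ and obeys

$$Z_\zeta=\frac\nu{w^2}-3-w^2Z^2\ge\nu-3-Z^2 .$$

So $Z\ge\sqrt{\nu-3}$ throughout, and $u$ never vanishes.

To relate this to the wave function, let $\delta q$ and $\delta\pi$ be the perturbations of the Lorentzian canonical data. On a real background $\mathrm{Im}(\overline{\delta q}\cdot\delta\pi)$ is gauge invariant. When $\delta q$ is real it equals $2\,\mathrm{Re}\,I_2$, where $I_2$ is the quadratic action.

At the junction $a_t=\phi_{tt}=0$, and

$$\delta h_{ij}=-2\Phi h_{ij},\qquad\delta\pi^{ij}=a^3\Phi_th^{ij},\qquad\delta\pi_\phi=a^3(\delta\phi_t-4\Phi\phi_t).$$

For a unit-normalized harmonic, (17) then gives

$$\overline{\delta q}\cdot\delta\pi=-6a^3\phi_t\,\mathrm{Re}(\bar\Phi\,\delta\phi)-\frac{4a\nu}{\phi_t^2}\,\bar\Phi_t\Phi .$$

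A shift of the time slice sets $\delta\phi=0$, and leaves the spatial metric unchanged because $a_t=0$. Taking $\Phi$ real and $\Phi_t=i\Phi_\tau$, we obtain

$$\mathrm{Re}\,I_2=\frac\nu3Za^2\Phi^2\ge\frac\nu3\sqrt{\nu-3}\;a^2\Phi^2 . \tag{18}$$

Every scalar mode is thus suppressed by $e^{-I}$, with variance at most $3/(4a^2\nu\sqrt{\nu-3})$. In [3] suppression was obtained with the Linde–Vilenkin sign, for the imaginary part of a spectator field. For real boundary values that sign inverts the Gaussians, as it does on the ordinary instanton [16].

There remains the homogeneous mode, which decides whether the collapsing history is a peak or a trough of the wave function. We treat the saddles of Result 2. The line $\phi=0$ in minisuperspace crosses the Lorentzian trajectory at the junction, and along this line $dI/da=-12\pi^2ay$. We have a peak if $dy/dR<0$ along the regular solutions ending at $\theta=0$.

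Let $\delta$ now mean $\partial/\partial\theta_0$ at fixed $\sigma$. The derivative of $2R\delta y-y\delta R+3L\delta\theta$ is half the variation of the constraint in (1). This quantity vanishes at the pole, and so everywhere. Define

$$\rho=\delta R/R,\qquad N=\delta L,\qquad\gamma=\delta\theta-y\,\delta w+w\,\delta y .$$

Then $\delta y=\frac12(y\rho-3w\delta\theta)$ and $\delta w=N/R-w\rho$. The varied constraint and the definition of $\gamma$ become

$$\begin{aligned}(1-3w^2)\rho-(3yw-Rf')\,\delta\theta&=-2wN/R,\\ \tfrac32yw\rho+(1-\tfrac32w^2)\,\delta\theta&=\gamma+yN/R .\end{aligned} \tag{19}$$

The determinant is $\Delta=1-\frac92wLf-\frac32yLf'=1+O(\lambda)$. Therefore

$$\delta\theta=\frac{(1-3w^2)\gamma+yN/R}{\Delta},\qquad\rho=O(w+\lambda)\left(|\gamma|+|N|/R\right).$$

Differentiating $N$ and $\gamma$ with the help of (1) gives

$$\dot N=\tfrac12R(f'\rho+f''\delta\theta)=\tfrac12Rf''\gamma+O(m|N|+m\lambda|\gamma|), \tag{20}$$

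$$\begin{aligned}\dot\gamma&=-\tfrac12f\,(N/R-3w\rho)+\tfrac12f'(\delta y-w\delta\theta)-\tfrac12yf''\delta\theta\\&=-\frac N{2R}+O(m+w^2)\left(|\gamma|+|N|/R\right).\end{aligned} \tag{21}$$

We integrate these from an apex along either adjoining leg. Put $M=|N_a|+m|\gamma_a|$. It is nonzero, since the system is linear and $\gamma=1$ at the pole. Put also $G=|\int_{\sigma_a}^\sigma d\sigma/R|$. On every leg, including the first,

$$RG\le C,\qquad\int G\,d\sigma\le C,\qquad\int w^2d\sigma\le Cm,\qquad\int\frac{w^2}R\,d\sigma\le C .$$

These follow respectively from the monotonicity of $R$, from $s\le CR$, from the shortness of the neck, and from the equation for $\dot y$.

Let $N_*$ be the maximum of $|N|$ on the leg. Gronwall's inequality applied to (21) gives $|\gamma-\gamma_a|\le C(m|\gamma_a|+N_*G)$. Then (20) gives $N_*\le|N_a|+Cm(|\gamma_a|+N_*)$. Hence $N_*\le CM$ and $|\gamma-\gamma_a|\le CM(1+G)$.

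Use $+$ for the following throat, and $-$ for the preceding throat or pole. Inserting these bounds and (7) into (20), we find

$$N_\pm=N_a\mp\tfrac23m\gamma_a\cos\psi_a+O(mM). \tag{22}$$

On a leg adjoining a throat, (20) also gives $|\dot N|\le CM$, so $|N-N_\pm|\le CMR$. Integrating (21) with (9) then yields, at a throat,

$$m\gamma_\pm=\mp\tfrac12K\left[N_\pm+O(\eta M)\right]. \tag{23}$$

We can now show by induction that $N\gamma<0$ at every throat. For the first bead $N_-=0$. For a later bead, the hypothesis $N_-\gamma_-<0$ is compatible with (23) only if $N_-=O(\eta M)$. In either case (22) gives $M\le2m|\gamma_a|$ and

$$N_+=-\tfrac43m\gamma_a\cos\psi_a+O(\eta M).$$

On $\mathcal B$ we have $\cos\psi_a>0.54$, so $|N_+|\ge M/3$. By (23), $N_+\gamma_+<0$, which completes the induction.

At the last throat $y=f'=0$ and $w^2=1-O(\lambda)$. By (19), $\rho$ has the sign of $N$, and $\delta\theta$ has the sign of $-\gamma$. To keep the endpoint at $\theta=0$ we shift $\sigma$ by $R\delta\theta/w$. The resulting variations are $dR=R\rho$ and $dy=-\delta\theta/2w$. Thus $dy/dR$ has the sign of $N\gamma$, which is negative, as required.

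Finally we follow the tensor modes into the collapse. With $T=\int dt/a^3$ they obey $h_{TT}+\omega^2a^4h=0$. By (13), $T\to\infty$ at the crunch and $T=O(a^{-7/4})$. The integral $\int Ta^4dT$ is then bounded near the crunch by a multiple of $\int a^{-1/2}da$, and is finite.

If $\int^\infty T|q|\,dT<\infty$, the equation $h_{TT}+qh=0$ has solutions asymptotic to $1$ and to $T$ [17]. Our mode has linearly independent real and imaginary parts, because $h_t/h=ir/a$ at the junction. Its variance, which is proportional to $|h|^2$, therefore diverges as $T^2$.

**Result 4.** *With the Hartle–Hawking sign, the contribution of every saddle of Result 2 is a Gaussian peak in the homogeneous mode and in all scalar and tensor modes. The bounds (16) and (18) hold for every $n$. In linear theory, the variance of each tensor mode diverges at the crunch.*

These results concern saddles and their dependence on boundary data. We have not determined whether the contour of the path integral passes through them. A Lorentzian lapse contour removes the longer flux necklaces in [8], and might do so here. Our proof of Result 2 needs $k$ to be exponentially large in $1/m$. For the saddles of Result 3, where $w$ changes sign, we make no claim about the scalar modes or the late collapse.

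The saddles of Result 2 cannot be excluded by their topology, by a curvature cutoff, by the KSW condition on the four-dimensional metric, or by unsuppressed fluctuations. Each describes a universe that is nearly in its ground state at its largest size, and becomes irregular as it collapses.

## References

1. J. B. Hartle and S. W. Hawking, Phys. Rev. D **28**, 2960 (1983).
2. J. J. Halliwell and S. W. Hawking, Phys. Rev. D **31**, 1777 (1985).
3. D. Green and W. G. Unruh, arXiv:gr-qc/0206068.
4. L. Battarra and J.-L. Lehners, arXiv:1407.4814.
5. I. Klebanov, L. Susskind and T. Banks, Nucl. Phys. B **317**, 665 (1989); J. J. Halliwell and R. C. Myers, Phys. Rev. D **40**, 4011 (1989).
6. S. B. Giddings and A. Strominger, Nucl. Phys. B **306**, 890 (1988).
7. S. E. Aguilar-Gutierrez, T. Hertog, R. Tielemans, J. P. van der Schaar and T. Van Riet, arXiv:2306.13951.
8. A. Blommaert, J. Kudler-Flam, V. Narovlansky and E. Y. Urbach, arXiv:2609.29859.
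9. J. Cotler, P. Dhivakar, W. Harvey, V. Ivo and K. Jensen, arXiv:2610.23743.
10. M. Kontsevich and G. Segal, arXiv:2105.10161; E. Witten, arXiv:2111.06514.
11. L. J. Garay, J. J. Halliwell and G. A. Mena Marugán, Phys. Rev. D **43**, 2572 (1991).
12. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
13. J. Maldacena, A. Maloney and B. McPeak, arXiv:2605.05336.
14. A. D. Linde, Lett. Nuovo Cimento **39**, 401 (1984); A. Vilenkin, Phys. Rev. D **30**, 509 (1984).
15. V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. **215**, 203 (1992). For the canonical reduction in terms of the Bardeen potential, see J. Garriga, X. Montes, M. Sasaki and T. Tanaka, arXiv:astro-ph/9706229.
16. J. Feldbrugge, J.-L. Lehners and N. Turok, Phys. Rev. Lett. **119**, 171301 (2017).
17. P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Ch. XI, §9.
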